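# COUNTING ENDS OF THE FREE MINIMAL SPANNING FOREST BY INVASION

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Timár's theorem that every tree of the free minimal spanning forest of a unimodular transitive graph has infinitely many ends, unless the free and wired forests coincide. The proof does not use unimodularity, so the theorem holds for all transitive graphs.

**1. Introduction.** Throughout, $G=(V,E)$ is an infinite, connected, transitive graph of finite degree $d$. Its edges carry independent labels $U(e)$, uniform on $[0,1]$, which we may assume to be distinct. The *free minimal spanning forest* $\mathsf{FMSF}$ is obtained by deleting every edge that has the largest label on some cycle. Deleting also every edge that has the largest label on some bi-infinite simple path gives the *wired minimal spanning forest* $\mathsf{WMSF}$. A *ray* is a one-way infinite simple path, and two rays in a tree define the same *end* if they differ in finitely many edges. In particular, disjoint rays define different ends.

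Lyons, Peres and Schramm [6] showed that if $G$ is unimodular and the two forests differ, then some tree of $\mathsf{FMSF}$ has infinitely many ends. They asked whether every tree does. Timár [8] proved this by relabeling edges so as to join a tree with finitely many ends to another tree, and deriving a contradiction from the mass transport principle. His argument also uses the equivalence of $\mathsf{FMSF}\neq\mathsf{WMSF}$ with $p_c<p_u$, the stability of the forests under finitely many changes of labels, and the fact that the wired trees have one end, all from [6]. Behind it stand two substantial results on percolation: invasion reaches an infinite cluster at every supercritical level [3], and critical clusters on nonamenable unimodular transitive graphs are finite [1]. Timár later gave a second proof, through weak insertion tolerance, which extends to unimodular random graphs [9]. It too depends on mass transport and on these two results.

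The proof below needs none of these tools and changes no labels. The only probabilistic theorem it quotes is Lévy's zero–one law.

**THEOREM 1.1.** *Let $G$ be a transitive graph on which $\mathsf{FMSF}\neq\mathsf{WMSF}$ with positive probability. Then almost surely all trees of $\mathsf{FMSF}$ have infinitely many ends.*

**REMARK 1.2.** For unimodular $G$ this is Theorem 1.2 of [8]. For nonunimodular $G$ the statement is, to my knowledge, new, and its hypothesis always holds by a theorem of Hutchcroft [5].

Several ingredients of the proof have antecedents. Lemma 2.2 is a variant of the counting argument of Burton and Keane [2], and the threshold $Z(e)$ in its proof comes from [6]. Hermon and Hutchcroft [4] applied a Burton–Keane count to a random set, in their case a finite percolation cluster. Häggström, Peres and Schonmann [3] used invasion to study infinite clusters without assuming unimodularity.

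Let $G_p$ be the spanning subgraph of $G$ consisting of the edges with label less than $p$. Its edges are called *open* and its components *clusters*. A *bridge* of $G_p$ is an open edge that lies on no open cycle. An edge *touches* a vertex set if it has at least one endpoint in the set, and *leaves* the set if it has exactly one. We shall use the familiar *cut rule*: if $e$ has the least label among the edges leaving some vertex set, then $e\in\mathsf{FMSF}$. Indeed, any cycle through $e$ contains a second edge leaving that set.

**2. Splitting clusters along the invasion.** The plan is as follows. We count the new infinite clusters created by deleting a finite set $S$ from $G_p$. If $S$ lies in one tree of $\mathsf{FMSF}$, this count is a lower bound on the number of ends of that tree. For deterministic $S$, its expectation is at least a constant times $|S|$. We transfer this estimate to a random set grown inside a tree, using the fact that each increment of the count depends only on labels that have not yet been examined.

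Fix $p\in(0,1)$. For a finite set $S\subset V$, let $H$ be the union of the clusters that meet $S$, and put
$$
b(S)=\#\{\text{infinite components of }H-S\}-\#\{\text{infinite components of }H\}.
$$
Both terms are finite. Delete the open edges touching $S$ one at a time, and call a deletion a *split* if it breaks a component into two infinite ones. A split raises the number of infinite components in what remains of $H$ by one, and any other deletion leaves it unchanged. Hence *$b(S)$ is the number of splits, whatever the order of deletion.*

If $S\subseteq S'$, we may compute $b(S')$ by deleting the edges touching $S$ first. This shows that
$$
0\le b(S')-b(S)\le d\,|S'\setminus S|, \tag{2.1}
$$
and that
$$
b(S')-b(S)\ \text{ depends only on the labels of edges not touching } S. \tag{2.2}
$$
Since $b(\varnothing)=0$, we have in particular $0\le b(S)\le d|S|$.

**LEMMA 2.1.** *If a tree $T$ of $\mathsf{FMSF}$ contains the finite vertex set $S$, then $T$ has at least $b(S)$ ends.*

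PROOF. The graph $H-S$ has at least $b(S)$ infinite components, so it suffices to find a ray of $T$ in each of them. Let $C$ be one. Let $X$ be the set of vertices of $C$ that can be reached from $S$ by an $\mathsf{FMSF}$-path lying in $C$ apart from its first vertex.

Suppose that $X$ is finite. Then $C\setminus X$ is nonempty, and some open edge leaves it, because the cluster containing $C$ meets $S$. Every such open edge has its other endpoint in $X\cup S$, so there are only finitely many. The least of them is the least of all edges leaving $C\setminus X$, and therefore belongs to $\mathsf{FMSF}$ by the cut rule. But then its endpoint in $C\setminus X$ belongs to $X$, a contradiction.

Thus $X$ is infinite. Since $S$ is finite and $G$ is locally finite, König's lemma gives a ray of $T$ in $C$. □

**LEMMA 2.2.** *If $\mathsf{FMSF}\ne\mathsf{WMSF}$ with positive probability, then there are $p\in(0,1)$ and $c>0$ such that*
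$$
\beta(S):=\mathbf E[b(S)]\ge c|S|\qquad\text{for every finite } S\subset V.
$$

PROOF. Let $Z(e)$ be the infimum of those $t\le 1$ for which the endpoints of $e$ are connected in $G_t-e$, with $Z(e)=1$ if there is no such $t$. If $e\in\mathsf{FMSF}$, then $U(e)\le Z(e)$. Equality has probability zero, since $U(e)$ and $Z(e)$ are independent. So almost surely each $e\in\mathsf{FMSF}$ is a bridge of $G_p$ for some rational $p$, namely any rational between $U(e)$ and $Z(e)$.

Call an edge *good* if it is a bridge of $G_p$ and has the largest label on some bi-infinite simple path. Every edge of $\mathsf{FMSF}\setminus\mathsf{WMSF}$ has the second property. By countability, we can therefore fix a rational $p$ for which good edges exist with positive probability. By transitivity, every vertex is an endpoint of a good edge with the same probability $2c>0$. Hence the expected number of good edges touching $S$ is at least $c|S|$.

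Compute $b(S)$ by deleting these good edges first, in decreasing order of their labels. When $e$ is deleted, the two halves of its bi-infinite path are still present, since their labels are less than $U(e)<p$. As $e$ is a bridge, its deletion is a split. So $b(S)$ is at least the number of good edges touching $S$. □

PROOF OF THEOREM 1.1. Take $p$ and $c$ from Lemma 2.2, and fix a vertex $o$. Run the *invasion* from $o$: let $S_0=\varnothing$ and $S_1=\{o\}$, and for $j\ge1$ obtain $S_{j+1}$ from $S_j$ by adding the outer endpoint of the least edge leaving $S_j$. Finding $S_1,\dots,S_{j+1}$ requires only the labels of edges touching $S_j$. By the cut rule, every $S_n$ lies in the $\mathsf{FMSF}$-tree of $o$. In view of Lemma 2.1 and the countability of $V$, it is enough to show that $\sup_n b(S_n)=\infty$ almost surely.

Suppose instead that, for some $k$, the event $D=\{b(S_n)\le k\text{ for all }n\}$ has positive probability. By Lévy's zero–one law, there are a finite set $B\subset V$ and an event $A$ of positive probability, determined by the labels of edges touching $B$, such that $\mathbf P[D^c\mid A]\le c/(2d)$. Since $b(S_n)\le dn$ always holds,
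$$
\mathbf E[b(S_n)\mid A]\le k+cn/2. \tag{2.3}
$$

Put $R_j=B\cup S_j$. For fixed finite sets $R\subseteq R'$, the event $A\cap\{R_j=R,\ R_{j+1}=R'\}$ is determined by the labels of edges touching $R$. By (2.2), it is independent of $b(R')-b(R)$, whose mean is $\beta(R')-\beta(R)$. Summing over $R$ and $R'$ gives
$$
\mathbf E[b(R_{j+1})-b(R_j)\mid A]=\mathbf E[\beta(R_{j+1})-\beta(R_j)\mid A].
$$
Now sum over $0\le j<n$, as in the proof of Wald's identity. Both sides telescope. Using Lemma 2.2, $|R_n|\ge n$ and $\beta(B)\le d|B|$, we get
$$
\mathbf E[b(R_n)-b(B)\mid A]=\mathbf E[\beta(R_n)\mid A]-\beta(B)\ge cn-d|B|.
$$
By (2.1), $b(B)\ge0$ and $b(S_n)\ge b(R_n)-d|B|$. Therefore
$$
\mathbf E[b(S_n)\mid A]\ge cn-2d|B|,
$$
which contradicts (2.3) for large $n$. □

**REMARK 2.3.** If $G$ is unimodular, a tree with infinitely many ends in an invariant random forest has no isolated end [7, Proposition 3.9]. As observed in [8], the trees in Theorem 1.1 then have $2^{\aleph_0}$ ends. The argument above does not decide whether isolated ends can occur when $G$ is nonunimodular.
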